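\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}
\numberwithin{equation}{section}

\newcommand{\MM}{{\mathbb M}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\on}{\overline{\nabla}}
\newcommand{\oR}{\overline{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\heat}{\left(\frac{d}{ds}-\triangle\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Spacelike Mean Curvature Flow for All Time]
{Timelike Completeness and Mean Curvature Flow of Compact Spacelike Submanifolds in Higher Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

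\begin{abstract}
We prove that mean curvature flow of a compact spacelike $n$-dimensional submanifold of a manifold of signature $(n,m)$ exists for all time if the ambient metric is timelike geodesically complete and satisfies the timelike curvature condition. The flow is not assumed to stay in a compact set, and no barrier, time function or causality condition is needed. This follows from a sharp lower bound for the existence time, valid under a weaker curvature condition.
\end{abstract}

\maketitle
\tableofcontents

Let $(\MM,\GG)$ have $n\geq1$ spacelike and $m\geq 1$ timelike directions. Let $f_0:\Sigma\to\MM$ be a smooth spacelike immersion of a compact $n$-manifold without boundary, with image $\Sigma_0$. The mean curvature flow
\[
\frac{df}{ds}=H,\qquad\qquad f|_{s=0}=f_0,
\]
has a unique smooth spacelike solution on a maximal interval $[0,s_*)$. By a \emph{normal geodesic} we mean a unit speed timelike geodesic leaving $\Sigma_0$ orthogonally. Our main result is the following.

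\begin{Thm}\label{t:1}
Suppose that $\GG$ satisfies the timelike curvature condition \eqref{e:tcc} with constant $k>0$, and that all normal geodesics are defined on $[0,L)$, where $0<L\leq\infty$. Then
\[
s_*\geq \frac1k\log\cosh\left(L\sqrt{k/n}\right).
\]
In particular, if $\MM$ is timelike geodesically complete, then the flow of every compact spacelike $n$-dimensional submanifold exists for all time.
\end{Thm}

To state the curvature condition, write $\ip{\cdot}{\cdot}$ for $\GG$ and $\on$ for its Levi-Civita connection. Put $\oR(X,Y)=[\on_X,\on_Y]-\on_{[X,Y]}$ and
\[
Q(X,Y)=\ip{\oR(X,Y)Y}{X},\qquad\qquad \Ric_P(X)=\sum_{i=1}^nQ(X,e_i).
\]
Here, and throughout, $P$ is a spacelike $n$-plane with orthonormal basis $e_i$. The \emph{timelike curvature condition} of Guilfoyle and Klingenberg \cite{GK} reads
\begin{equation}\label{e:tcc}
\Ric_P(X)\geq-k\qquad\text{for all $P$ and all unit timelike $X\perp P$.}
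\end{equation}

The main theorem of \cite{GK} states that under \eqref{e:tcc} the flow can be continued \emph{as long as it remains in a compact region}. That is a hypothesis on the unknown solution. Theorem \ref{t:1} replaces it by a hypothesis on the data. Some completeness is then unavoidable, since a point could be deleted from the path of the flow.

Much less than \eqref{e:tcc} is needed. Away from the normal geodesics we use only the following consequence of it, which is vacuous if $n=1$ or $m=1$:
\begin{equation}\label{e:null}
Q(\ell,\ell')\geq0\qquad\text{whenever }\ip{\ell}{\ell}=\ip{\ell}{\ell'}=\ip{\ell'}{\ell'}=0 .
\end{equation}
For a timelike or zero vector $\xi$ write $|\xi|_+=\sqrt{-\ip{\xi}{\xi}}$.

\begin{Thm}\label{t:2}
Assume \eqref{e:null}. Let $h:[0,L)\to(0,\infty)$ be a $C^1$ function with $h(0)\geq\max_{\Sigma_0}|H|_+$. Suppose that every normal geodesic $\gamma$ is defined on $[0,L)$ and satisfies
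\begin{equation}\label{e:h}
\Ric_P(\dot\gamma(r))\geq-h'(r)-\frac{h(r)^2}{n}\qquad\text{for all }P\perp\dot\gamma(r).
\end{equation}
Then
\[
s_*\geq\int_0^L\frac{dr}{h(r)} .
\]
In particular, $s_*=\infty$ if $L=\infty$ and $\Ric_P(\dot\gamma(r))\geq-C(1+r)^2$.
\end{Thm}

Equality is attained in every signature, and the exponent $2$ cannot be raised (Example \ref{x:sharp}). Moreover, completeness cannot be traded for confinement in Theorem \ref{t:2}. Example \ref{x:sing} is a flow of Lorentzian hypersurfaces which becomes singular in finite time inside a compact set.

For hypersurfaces of globally hyperbolic spacetimes, the flow was studied by Ecker and Huisken \cite{EH}, building on Bartnik's gradient estimate \cite{Bart}. Gerhardt \cite{Ger} removed their curvature condition in the presence of barriers. In higher codimension, existence for all time is known in flat space \cite{LL}, and in products under the curvature assumptions of Li and Salavessa \cite{LS}. Both settings have a parallel splitting into space and time.

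The key step here is the construction of a \emph{height function}, a proper timelike distance from $\Sigma_0$ defined on an abstract tube (Proposition \ref{p:tube}). For $m=1$ its model is the Lorentzian distance on a Cauchy development, as used in Hawking's singularity theorem \cite[\S8.2]{HE}. For $m\geq2$ there is no causal structure, timelike geodesics are saddle points of length, and the eikonal equation is neither convex nor concave. We solve it by envelopes of smooth solutions, a device taken from Hamilton--Jacobi theory, see Bernard \cite{Ber}. The curvature condition forces the tangents of two geodesics that meet to differ by a spacelike vector. This is what allows the solution to be continued past the cut locus.

The height function confines the flow, and it is strictly convex in null directions, which leads to a gradient estimate. The computation behind that estimate is a parabolic form of one by Brendle, L\'eger, McCann and Rankin \cite{BLMR}. Condition \eqref{e:null} is an analogue of the Ma--Trudinger--Wang condition as interpreted by Kim and McCann \cite{KM}. Riccati comparison in indefinite signature goes back to Andersson and Howard \cite{AH}.

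No result of \cite{GK} is used. The gradient estimate there presupposes a multi-time function $(t_1,\dots,t_m)$, and bounds the tilt of a plane by the gradient of $\sum t_\alpha$ along it. We could not justify that step for $m\geq2$, since planes of arbitrarily large tilt lie in the kernel of $\sum dt_\alpha$. For timelike complete manifolds Theorem \ref{t:1} contains the theorem of \cite{GK}. For incomplete ones the two statements are independent, as ours gives no information beyond the stated time. We do not address convergence.

Section \ref{s:ex} presents the examples and Section \ref{s:pre} the background. Sections \ref{s:geo} and \ref{s:height} construct the height function, and Section \ref{s:ivp} contains the gradient estimate. The theorems are proved in Section \ref{s:proof}.

\section{Flows in complete and incomplete manifolds}\label{s:ex}

\begin{Ex}[Product Manifolds]
Let $\GG=g_1-g_2$ on $M_1\times M_2$, with $M_1$ compact and $M_2$ complete. Suppose the sectional curvatures satisfy $K_2\leq\kappa\leq K_1$ for a constant $\kappa\leq0$. For orthogonal vectors $X=(X_1,X_2)$ and $Y=(Y_1,Y_2)$,
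\[
Q(X,Y)\geq\kappa\left(|X_1|^2|Y_1|^2-|X_2|^2|Y_2|^2\right).
\]
This gives \eqref{e:null}, and also $\Ric_P(X)\geq n\kappa|X_1|^2$ for unit timelike $X\perp P$. As $|X_1|$ is constant along geodesics, Theorem \ref{t:2} applies with constant $h$. So the graph of every smooth map $F:M_1\to M_2$ with $|dF|<1$ flows for all time.

This includes maps between compact hyperbolic manifolds, for which \eqref{e:tcc} fails. In \cite{LS} it is assumed that $M_1$ has nonnegative Ricci curvature, and that the curvature of $M_2$ is bounded together with all its derivatives.
\end{Ex}

\begin{Ex}[Equality in Theorem \ref{t:2}]\label{x:sharp}
Let $\alpha$ be a smooth convex function on $(-\infty,L)$ which vanishes near $-\infty$ and has $\alpha(0)>0$. Let $a>0$ solve $a'=\alpha a$. On $T^n\times\RR^{m-1}\times(-\infty,L)$ consider
\[
\GG=a(t)^2\left(|dx|^2-|dz|^2\right)-dt^2,\qquad\qquad\Sigma_0=\{z=0,\ t=0\}.
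\]
The metric is conformally flat, so \eqref{e:null} holds. For orthogonal unit vectors $X$ (timelike) and $e$ (spacelike),
\[
Q(X,e)=-\alpha^2-\alpha'\,dt(X)^2+\alpha'\,dt(e)^2 .
\]
Normal geodesics have constant $x$, hence $|\dot t|\leq1$. Since $\alpha'\geq0$ and $\alpha'+\alpha^2$ is nondecreasing, \eqref{e:h} holds with $h=n\alpha$. The flow is given by $dt/ds=h(t)$, so $s_*=\int_0^Ldr/h$.

If $L=\infty$ then $\MM$ is geodesically complete, because $a$ is bounded below and $\dot t^2=c_1+c_2a^{-2}$ along every geodesic. Taking $h=(1+r)^{1+\epsilon}$ for $r\geq0$ gives $s_*<\infty$ with $\Ric_P(\dot\gamma(r))\geq-C(1+r)^{2+2\epsilon}$.
\end{Ex}

\begin{Ex}[A Singularity in a Compact Region]\label{x:sing}
Let $p=n-1\geq2$. On the unit sphere $S^p$ put $\beta=1-\cos\varrho$, where $\varrho$ is the distance to a pole. Then $|\nabla\beta|^2\leq2\beta$ and $\triangle\beta=p(1-\beta)$. Let $N=6p$, and let $\zeta$ be a smooth bounded function with $\zeta(\vartheta)=e^{N\vartheta}$ for $\vartheta\leq0$. On $S^1_x\times S^p_y\times\RR_t$ set $\vartheta=t-\beta$ and consider the Lorentzian metric
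\[
\GG=2\,dx\,dt+\Phi\,dx^2+g_{S^p},\qquad\qquad\Phi=|\nabla\beta|^2+\beta\zeta(\vartheta)-\vartheta .
\]
Let $\Sigma_0=\{\vartheta=-1/N\}$. The null field $\partial_t$ is transverse to all spacelike hypersurfaces, and $\partial_x$ is Killing. So the flow consists of graphs $t=F(y,s)$ with $\omega^2:=\Phi-|\nabla F|^2>0$, and a direct computation gives
\[
\frac{\partial F}{\partial s}=\frac12\frac{\partial\Phi}{\partial t}+\omega\,\mathrm{div}\left(\frac{\nabla F}{\omega}\right).
\]
At the pole $\Phi=-F$, so $F<0$ there and $\min(F-\beta)<0$ at all times. At a minimum of $\vartheta=F-\beta$ with $\vartheta\geq-1/N$ we have $\omega^2=\beta e^{N\vartheta}-\vartheta$. The terms containing $\nabla^2(F-\beta)$ are nonnegative there, so
\[
\frac{\partial F}{\partial s}\geq\frac{N\beta e^{N\vartheta}-1}{2}+\triangle\beta-\frac{e^{N\vartheta}|\nabla\beta|^2}{2\omega^2}
\geq p-\frac32+\beta\left(\frac{N}{2e}-p\right)\geq\frac12 .
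\]
Hence $\min(F-\beta)\geq s/2-1/N$, and $s_*\leq2/N$. However, $|\nabla F|^2<\Phi\leq C$ and $-1/N\leq F<0$ at the pole, so the flow stays in a compact set.

When $m=1$, condition \eqref{e:null} is vacuous and \eqref{e:h} always holds for some $h$. Thus the curvature hypotheses of Theorem \ref{t:2} and confinement do not together prevent singularities. The example also shows that \eqref{e:tcc} cannot be deleted from the theorem of \cite{GK}.
\end{Ex}

\section{Spacelike planes and null convex functions}\label{s:pre}

Fix a $\GG$-orthogonal splitting $T\MM=E_+\oplus E_-$ into spacelike and timelike subbundles. Let $S$ be the Riemannian metric equal to $\pm\GG$ on $E_\pm$ and making them orthogonal. Norms $|\cdot|$, distances $d$ and balls refer to $S$. Geodesics, $\exp$, and the words unit and normal refer to $\GG$ unless stated otherwise. We write $X^\flat=\ip{X}{\cdot}$, and $\tr_PB=\sum B(e_i,e_i)$ for a bilinear form $B$. Both metrics are pulled back, without comment, to any manifold with a local diffeomorphism to $\MM$.

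\begin{Lem}\label{l:alg}
Let $X$ be a unit timelike vector such that $\Ric_P(X)$ is bounded below for $P\perp X$. Let $\kappa(X)$ be the infimum of $Q(X,e)$ over unit spacelike $e\perp X$. Then
\[
Q(X,Y)\geq\kappa(X)\ip{Y}{Y}\qquad\text{for all }Y\perp X,
\]
and $\kappa$ is bounded on compact sets of such vectors $X$. Furthermore, \eqref{e:tcc} implies \eqref{e:null}.
\end{Lem}
\begin{proof}
For $m=1$ there is nothing to prove, so let $m\geq2$. A null vector $\ell\perp X$ is a multiple of $a+b$, where $a,b\in X^\perp$ are orthonormal with $a$ spacelike and $b$ timelike. Choose $P\perp X$ containing $a$ and orthogonal to $b$. Replacing $a$ by $a\cosh\theta+b\sinh\theta$ and letting $\theta\to\infty$ shows that $Q(X,\ell)\geq0$.

We now repeat the proof of Finsler's lemma. Let $e,Y\in X^\perp$ be unit vectors, spacelike and timelike respectively. Then $e+tY$ is null for two values $t_-<0<t_+$ with $t_+t_-=-1$. Multiplying the inequalities $Q(X,e+t_\pm Y)\geq0$ by $|t_\mp|$ and adding gives $Q(X,e)+Q(X,Y)\geq0$. Hence $-Q(X,Y)\leq\kappa(X)\leq Q(X,e)$, which proves the first two claims.

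Finally, let $\ell,\ell'$ be as in \eqref{e:null} and independent. Choose $Y\perp\ell$ with $\ip{Y}{\ell'}=-1$. For small $t>0$ the vector $\ell'+tY$ is timelike and orthogonal to $\ell$, so $Q(\ell'+tY,\ell)\geq0$ under \eqref{e:tcc}. Let $t\to0$.
\end{proof}

\begin{Lem}\label{l:frame}
Let $v=\tr_PS$. Then $P$ has an orthonormal basis with $S(e_i,e_j)=\mu_i\delta_{ij}$ and $\mu_i\geq1$, and every $\xi\perp P$ satisfies
\[
|S(\xi,e_i)|\leq\mu_i|\xi|_+,\qquad\qquad|\xi|^2\leq v|\xi|_+^2 .
\]
If \eqref{e:null} holds, then $Q(e_i,e_j)\geq-Cv$, with $C$ uniform over compact subsets of $\MM$.
\end{Lem}
\begin{proof}
The plane $P$ is the graph of a strict contraction $E_+\to E_-$. By the singular value decomposition we may take $e_i=a_i\cosh\theta_i+b_i\sinh\theta_i$ with $\theta_i\geq0$. Here the $a_i\in E_+$ are orthonormal, $b_i=0$ if $\theta_i=0$, and the remaining $b_i\in E_-$ are orthonormal. Thus $\mu_i=\cosh2\theta_i$.

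The nonzero vectors $\nu_i=a_i\sinh\theta_i+b_i\cosh\theta_i$, together with vectors of $E_-$, form an orthonormal basis of $P^\perp$ which is $S$-orthogonal. Also $|\nu_i|^2\leq\mu_i$ and $S(\cdot,e_i)=\ip{\cdot}{\mu_ie_i-\nu_i\sinh2\theta_i}$. This gives the bounds on $\xi$.

The vectors $\ell_i=(a_i+b_i)\sinh\theta_i$ span a totally null subspace. They satisfy $|\ell_i|\leq\mu_i^{1/2}$ and $|e_i-\ell_i|\leq\mu_i^{-1/2}$. By multilinearity, $Q(e_i,e_j)\geq Q(\ell_i,\ell_j)-C(\mu_i+\mu_j)$.
\end{proof}

We use the following standard properties of a locally semiconvex function $u$, see \cite{CS}. Its subdifferential $\partial u$ has closed graph, and $\partial u(q)$ is the convex hull of the limits of $du$ at nearby points of differentiability. The function is twice differentiable almost everywhere, and its distributional Hessian dominates the pointwise one. Conversely, a continuous function is locally semiconvex if it has a smooth lower support at each point, with Hessians locally uniformly bounded below.

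\begin{Def}
A locally semiconvex function $u$ is \emph{null convex}, with constants $c,C>0$, if almost everywhere
\[
\on^2u\geq cS+\lambda\GG\qquad\text{for some number $\lambda$ with }|\lambda|\leq C .
\]
\end{Def}

The maximum of two null convex functions is null convex, since its Hessian agrees almost everywhere with one of theirs.

\begin{Lem}\label{l:smooth}
Near any compact set, a null convex function $u$ is a uniform limit of smooth functions $u_\epsilon$ with the following properties.
\begin{enumerate}
\item[(a)] The $u_\epsilon$ are null convex with constants $c/2$ and $C$.
\item[(b)] If $q_\epsilon\to q$, then all limit points of $du_\epsilon(q_\epsilon)$ lie in $\partial u(q)$.
\item[(c)] Let $F$ be continuous, and suppose that almost everywhere $\tr_P\on^2u\geq F$ for all $P$. Then $\tr_P\on^2u_\epsilon\geq F-o(1)$, uniformly for $P$ in a compact set of spacelike planes.
\end{enumerate}
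\end{Lem}
\begin{proof}
Take the Riemannian convolution of Greene and Wu \cite{GW} with respect to $S$. Locally $u_\epsilon$ is an average of functions $u\circ\Psi$, where the diffeomorphisms $\Psi$ tend to the identity in $C^2$. This gives (b). It also shows that $\on^2u_\epsilon(Y,Y)$ is at least the average of $\on^2u(d\Psi Y,d\Psi Y)$, minus $o(1)|Y|^2$, which gives (a).

For (c), note that $B=\on^2u+CS$ is nonnegative. The vectors $d\Psi e_i$ span a spacelike plane $P'$ and have Gram matrix $I+o(1)$. Therefore $\sum B(d\Psi e_i,d\Psi e_i)\geq(1-o(1))\tr_{P'}B$, and (c) follows.
\end{proof}

\section{Normal geodesics}\label{s:geo}

In this section and the next we assume the hypotheses of Theorem \ref{t:2} and fix a finite $L'<L$. The vectors $\dot\gamma(r)$, with $\gamma$ a normal geodesic and $r\leq L'$, form a compact set. Parallel transport along these geodesics therefore changes $|\cdot|$ by a bounded factor. The letters $c,C$ denote positive constants depending only on $\GG$, $S$, $f_0$ and $L'$.

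Near the zero section of the normal bundle $N\Sigma$, the map $\exp$ is a local diffeomorphism. For $\tau=|\xi|_+$, the form $\on^2(\tau^2)+\GG$ is positive definite along the zero section. Fix $r_0<L'/3$ so small that on $\{\tau\leq3r_0\}$ the map $\exp$ is nonsingular and
\begin{equation}\label{e:near}
\on^2(\tau^2)+\GG\geq cS .
\end{equation}

Let $\gamma$ be a normal geodesic and $X=\dot\gamma$. The variation fields $J$ of $\gamma$ through normal geodesics are Jacobi fields orthogonal to $X$. A parameter $r>0$ is \emph{focal} if a nonzero such field vanishes there. If $r$ is not focal, then $\exp$ carries $|\xi|_+$ to a smooth function $\tau_\gamma$ near $\gamma(r)$, with gradient $-X$ along $\gamma$. Its Hessian annihilates $X$, and equals $\ip{W\cdot}{\cdot}$ on $X^\perp$, where
\[
WJ=-J',\qquad\qquad W'=W^2+\mathcal R,\qquad\qquad\mathcal R=\oR(\cdot,X)X .
\]
A self-adjoint operator will be called positive if its quadratic form with respect to $\GG$ is positive definite.

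\begin{Prop}\label{p:ric}
Suppose that $r_0\leq r\leq L'$ and that $(0,r]$ contains no focal parameter. Then there is $\lambda$ with $|\lambda|\leq C$ such that, at $\gamma(r)$,
\begin{equation}\label{e:W}
\ip{WY}{Y}\geq c|Y|^2+\lambda\ip{Y}{Y}\qquad\text{for all }Y\perp X .
\end{equation}
\end{Prop}
\begin{proof}
The function $\kappa=\kappa(\dot\gamma)$ of Lemma \ref{l:alg} is bounded and upper semicontinuous. Solve $\varphi''+\kappa\varphi=0$ with $\varphi(r_0)=1$ and $\varphi'(r_0)=1/(2r_0)$. Then $|\varphi|+|\varphi'|\leq C$. Put $\lambda=-\varphi'/\varphi$ and $V=W-\lambda$. By \eqref{e:near}, $\ip{VY}{Y}\geq c|Y|^2$ at $r_0$.

As long as $\varphi$ and $V$ are positive, we have $V'=V^2+2\lambda V+\mathcal R-\kappa$. The positive operator $Z=\varphi^{-2}V^{-1}$ then satisfies
\[
Z'=-\varphi^{-2}\left(I+V^{-1}(\mathcal R-\kappa)V^{-1}\right).
\]
By Lemma \ref{l:alg}, every parallel field $Y\perp X$ obeys
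\begin{equation}\label{e:Z}
\ip{ZY}{Y}'\leq-\varphi^{-2}\ip{Y}{Y}.
\end{equation}
Taking $Y$ unit spacelike and of bounded norm gives $\int\varphi^{-2}\leq C$. Since $|(1/\varphi)'|\leq C\varphi^{-2}$, we obtain $\varphi\geq c$ and $|\lambda|\leq C$.

Now \eqref{e:Z} yields $0<\ip{ZY}{Y}\leq C|Y|^2$ for all $Y\neq0$. Inverting gives $\ip{VY}{Y}\geq c|Y|^2$. By continuity, these bounds keep $\varphi$ and $V$ positive up to $r$.
\end{proof}

Set $\chi(r)=e^{\Lambda r^2}$. Fix $\Lambda$ so large that $2\Lambda r_0\geq|\lambda|+1$ for all $\lambda$ occurring in Proposition \ref{p:ric}.

\begin{Prop}\label{p:hess}
Suppose that $0<r\leq L'$ and that $(0,r]$ contains no focal parameter. Then at $\gamma(r)$ the function $u=\chi(\tau_\gamma)$ satisfies
\begin{align}
\on^2u&\geq cS+\lambda'\GG&&\text{for some $\lambda'$ with }|\lambda'|\leq C,\label{e:nc}\\
\tr_P\on^2u&\geq-\chi'(r)h(r)&&\text{for every spacelike $n$-plane }P.\label{e:tr}
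\end{align}
\end{Prop}
\begin{proof}
For $r<r_0$ put $\lambda=-1/(2r)$. By \eqref{e:near} and \eqref{e:W}, $W-\lambda$ is positive on all of $(0,r]$. Write
\[
\on^2u=\chi'\,(B+\lambda\GG),\qquad B=\on^2\tau_\gamma+\left(r^{-1}+2\Lambda r\right)d\tau_\gamma\otimes d\tau_\gamma-\lambda\GG .
\]
Then $B$ is positive definite, and $B\geq cS$ if $r\geq r_0$. This proves \eqref{e:nc} for $r\geq r_0$. For smaller $r$, use $\on^2u\geq\Lambda u\on^2(\tau^2)$ and \eqref{e:near}.

Since $W-\lambda$ is positive, $W$ has an orthonormal eigenbasis. The spacelike eigenvectors $\varepsilon_1,\dots,\varepsilon_n$ have eigenvalues $\alpha_i>\lambda$, and the timelike ones have eigenvalues less than $\lambda$. Because of this gap, the span $P_0$ of the $\varepsilon_i$ and the sum $\Theta=\sum\alpha_i$ are smooth in $r$. By \eqref{e:h},
\[
\Theta'=\sum\alpha_i^2+\Ric_{P_0}(X)\geq\frac{\Theta^2-h^2}{n}-h' .
\]
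As $r\to0$, the Taylor expansion of the Jacobi fields gives $W=A^X\oplus(-r^{-1}I)+O(r)$, where $A^X$ is the shape operator of $\Sigma_0$. Hence $\Theta\to\ip{H}{X}\geq-h(0)$, and Gronwall's inequality gives $\Theta\geq-h$.

Finally, $B$ is diagonal in the eigenbasis completed by $X$. Also $\sum_j\ip{e_j}{\varepsilon_i}^2\geq1$, because $P^\perp$ is negative definite. Therefore $\tr_PB\geq\sum(\alpha_i-\lambda)=\Theta-n\lambda$, which gives \eqref{e:tr}.
\end{proof}

\section{The height function}\label{s:height}

\begin{Def}
A \emph{tube of radius} $\rho>2r_0$ is a manifold $U$ with a local diffeomorphism $\iota:U\to\MM$ and a proper continuous \emph{height function} $\tau:U\to[0,\rho)$, such that:
\begin{enumerate}
\item[(i)] $\{\tau<2r_0\}$ is the disc bundle $\{|\xi|_+<2r_0\}\subset N\Sigma$, with $\iota=\exp$ and $\tau=|\xi|_+$;
\item[(ii)] $\tau$ is locally semiconvex on $\{\tau>0\}$;
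\item[(iii)] every point with $\tau>0$ is the endpoint of a ray.
\end{enumerate}
Here a \emph{ray} is a normal geodesic $\gamma:[0,r]\to U$, starting on the zero section, with $\tau(\gamma(t))=t$ and $-\dot\gamma(t)^\flat\in\partial\tau(\gamma(t))$ for $0<t\leq r$.
\end{Def}

The disc bundle of radius $3r_0$ is a tube. We first show that all tubes obey the same estimates, and then use this to enlarge them by a fixed amount.

\begin{Prop}\label{p:apriori}
In a tube of radius $\rho\leq L'$ the following hold.
\begin{enumerate}
\item[(a)] If $\tau(q)>0$, then $\partial\tau(q)$ is the convex hull of the covectors $-X^\flat$, where $X$ runs over the terminal tangents of the rays ending at $q$. Every $p\in\partial\tau(q)$ has $\ip{p}{p}\leq-1$ and $1\leq|p|\leq C$.
\item[(b)] The function $u=\chi(\tau)$ satisfies \eqref{e:nc} and \eqref{e:tr} almost everywhere, with $r=\tau$.
\end{enumerate}
\end{Prop}
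\begin{proof}
Limits of rays of length less than $\rho$ are rays, since $\tau$ is proper and $\partial\tau$ has closed graph. Where $\tau$ is differentiable, $d\tau=-X^\flat$. This gives the first claim in (a). If $X_1,X_2$ belong to two rays ending at $q$, then
\[
-t=\tau(\exp_q(-tX_1))-\tau(q)\geq t\ip{X_1}{X_2}-O(t^2).
\]
So $\ip{X_1}{X_2}\leq-1$, and the rest of (a) follows.

For (b), let $\mathcal E\subset N\Sigma$ be the set of vectors $r\dot\gamma(0)$, where $\gamma$ is a ray of length $r$. The endpoint map sends $\mathcal E$ onto $\{\tau>0\}$. It is a continuous lift of $\exp$, and so is locally the restriction of a smooth map. By the theorems of Lebesgue, Sard and Alexandrov, almost every $q$ has the following two properties. First, $\tau$ is twice differentiable at $q$. Second, $q$ is the endpoint of a ray $\gamma$ for which $r\dot\gamma(0)$ is both a density point of $\mathcal E$ and a regular point of $\exp$.

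Then $\tau=\tau_\gamma$ on a set of density one at $q$, so the two functions have the same Hessian there. By Proposition \ref{p:hess}, it remains to exclude focal parameters in $(0,r)$.

Suppose $r_1$ is the first one. Take $J\neq0$ with $J(r_1)=0$, and let $Y=J'(r_1)$. In a parallel frame, $J(r_1+t)=tY+O(t^3)$ and $J'(r_1+t)=Y+O(t^2)$. For $t<0$, inequality \eqref{e:W} applied to $J$ reads
\[
|t|\ip{Y}{Y}\geq ct^2|Y|^2+\lambda t^2\ip{Y}{Y}-O(|t|^3).
\]
As $\lambda$ is bounded, this forces $\ip{Y}{Y}>0$.

On the other hand, by density there are rays $\gamma_j$, of lengths tending to $r$, which converge to $\gamma$ in the direction of the variation $J$. Apply the semiconvexity of $\tau$ to the subgradients $-\dot\gamma_j^\flat$ and $-\dot\gamma^\flat$ at the parameter $r_1+t$, and pass to the limit. This gives $-\ip{J'}{J}\geq-C_1|J|^2$, with $C_1$ independent of small $t$. For $t>0$ it says $t\ip{Y}{Y}\leq O(t^2)$, a contradiction.
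\end{proof}

\begin{Prop}\label{p:tube}
There is a tube of radius $L'$.
\end{Prop}
\begin{proof}
Let $U$ be a tube of radius $\rho\leq L'$, let $2r_0\leq r<\rho$, and put $K=\{\tau\leq r\}$. We construct a tube of radius $r+\delta$. All constants, and the small numbers $\delta_0,t_0,b,\beta,\delta_1,\delta$ chosen in this order, are independent of $U$ and $r$. So finitely many repetitions give a tube of radius at least $L'$, and we restrict it to $\{\tau<L'\}$.

\smallskip
\emph{Step 1: a collar of uniform width.}
Choose $\eta>0$ with $\chi(r)+12\eta<\chi(\rho)$. On $\{u\leq\chi(r)+12\eta\}$ let $\psi$ be a smoothing of $u$ with $|\psi-u|<\eta$. Put $\Omega=\{\psi\leq\chi(r)+10\eta\}$ and $\Gamma=\partial\Omega$. By Lemma \ref{l:smooth} and Proposition \ref{p:apriori}, we may assume that $\psi$ is null convex, that $|d\psi|\leq C$, and that $|d\psi|\geq c$ on $\Gamma$.

Let $t$ be the signed $S$-distance from $\Gamma$, positive outside $\Omega$. On $T\Gamma$,
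\[
\on^2t=|d\psi|^{-1}\on^2\psi\geq cS+\lambda\GG,\qquad|\lambda|\leq C .
\]
The $S$-Hessian of $t$ differs from $\on^2t$ by a bounded tensor. So the $S$-shape operator of $\Gamma$ dominates the bounded operator corresponding to the right-hand side. Apply Riemannian Riccati comparison \cite{EsH} to these two initial values. For small $\delta_0$, the outward $S$-normal exponential map is then a local diffeomorphism on $\Gamma\times[0,2\delta_0)$, and $\on^2t\geq(c-Ct)S+\lambda\GG$ on the level sets of $t$. The components $\on^2t(\partial_t,\cdot)$ are bounded. Hence, after decreasing $\delta_0$, the function $e^{Nt}$ is null convex for a large uniform $N$.

Glue this collar to $\Omega$ along $\Gamma$, obtaining a manifold $U'$ with a local diffeomorphism to $\MM$. Extend $\psi$ to the collar as $\chi(r)+10\eta+C(e^{Nt}-1)$. For large $C$ the normal derivative jumps upwards across $\Gamma$, so the extension is null convex. Define
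\[
\tilde u=\max\{u,\ 2\psi-\chi(r)-5\eta\}\quad\text{on }\Omega,\qquad\quad\tilde u=2\psi-\chi(r)-5\eta\quad\text{on the collar}.
\]
The first entry of the maximum is the larger near $K$, and the second is the larger near $\Gamma$. Thus $\tilde u$ is null convex and Lipschitz with uniform constants, $\tilde u=u$ near $K$, and $K=\{\tilde u\leq\chi(r)\}$.

The closed $\delta_0$-neighbourhood of $K$ in $U'$ is compact. So, around points within distance $\delta_0/2$ of $K$, balls of a uniform radius are mapped isometrically onto convex balls of $\MM$. The remaining arguments take place in such balls.

\smallskip
\emph{Step 2: rays meet at a spacelike angle.}
Take two rays ending on $\partial K$, and prolong each as a geodesic by a length in $[0,t_0]$. Suppose they then end at the same point $q$, with tangents $X_1,X_2$. We claim that for small $t_0\leq r_0$,
\begin{equation}\label{e:meet}
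\ip{D}{D}\geq c|D|^2,\qquad\text{where }D=X_1-X_2 .
\end{equation}

Use $\GG$-normal coordinates at $q$. The points $y_i=-t_0X_i$ lie on the original rays $\gamma_i$, at heights at least $r_0$. So $p_i=-\chi_i'\dot\gamma_i^\flat$ belongs to $\partial\tilde u(y_i)$, where $\chi_i'=\chi'(\tau(y_i))\in[c,C]$.

On a ball of radius $Ct_0$ the Christoffel symbols are $O(t_0)$. Hence the second derivative of $\tilde u$ in the constant direction $D$ is at least $c|D|^2-C|\ip{D}{D}|$ in the sense of distributions. By continuity this holds on every line in that direction. As $y_2-y_1=t_0D$, we obtain
\[
(p_2-p_1)(D)\geq t_0\left(c|D|^2-C|\ip{D}{D}|\right).
\]
By the Gauss lemma, $\dot\gamma_i^\flat(D)=\ip{X_i}{D}$. Moreover $\ip{X_1}{D}=-\ip{X_2}{D}=\frac12\ip{D}{D}$. The left-hand side is therefore $\frac12(\chi_1'+\chi_2')\ip{D}{D}$, and \eqref{e:meet} follows once $t_0$ is small and fixed.

\smallskip
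\emph{Step 3: an envelope of smooth solutions.}
Call a unit timelike vector $X$ at $y\in\partial K$ an \emph{outer normal} if $-X^\flat$ is a positive multiple of an element of $\partial\tau(y)$. By Proposition \ref{p:apriori}(a), outer normals satisfy $|X|\leq C$.

The function $\tilde u$ is uniformly semiconvex, and its subgradients on $\partial K$ have norm at least $c$. So for small $b$, the closed ball of radius $2b$ through $y$, with inward conormal along $-X^\flat$, meets $K$ only at $y$. Let $B_z$ be the ball of radius $b$ internally tangent to it at $y$, with centre $z$.

Conversely, by the Lagrange multiplier rule, a shortest $S$-geodesic from $K$ to an exterior point leaves $K$ in such a direction. It follows that points with $0<d(\cdot,K)<2b$ have a unique nearest point in $K$, and so $d(\cdot,K)$ is $C^1$ there. Thus $\mathcal Z=\{d(\cdot,K)=b\}$ is a compact $C^1$ hypersurface. The map $z\mapsto(y,X)$ is a homeomorphism from $\mathcal Z$ onto the set of outer normals, and the $S$-normal of $\mathcal Z$ at $z$ points towards $y$.

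The geodesics normal to $\partial B_z$ near $y$ are timelike. On a ball of radius $\beta<b$ about $y$, they define a smooth function $\sigma_z$ with
\[
\ip{\on\sigma_z}{\on\sigma_z}=-1,\qquad\sigma_z|_{\partial B_z}=0,\qquad\on\sigma_z(y)=-X .
\]
It depends smoothly on $z$, and on $(y,X)$, with uniform bounds. Its ratio with $b-d(z,\cdot)$ lies in $[c,C]$. For $0<d(q,K)\leq\delta_1$ define
\[
w(q)=\max\{\sigma_z(q)\ :\ z\in\mathcal Z,\ d(y,q)\leq\beta\}.
\]
Taking $y$ nearest to $q$, and using $b-d(z,q)\leq d(q,K)$ for all $z$, we find
\begin{equation}\label{e:wd}
c\,d(q,K)\leq w(q)\leq C\,d(q,K).
\end{equation}
If $\sigma_z(q)\geq0$ then $q\in B_z$. Since the ball of radius $2b$ touches $K$ only at $y$, this implies $d(y,q)^2\leq C\,d(q,K)$. For small $\delta_1$, therefore, only those $z$ with $d(y,q)\leq\beta/2$ compete. So $w$ is locally the maximum of a family of smooth functions with uniform bounds. We also arrange that $w\leq t_0$.

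\smallskip
\emph{Step 4: maximizers are prolonged rays.}
Let $z$, with data $(y,X)$, attain the maximum at $q$, and put $t=w(q)$. The gradient line of $\sigma_z$ through $q$ meets $\partial B_z$ at a point $y'$ near $y$.

Move $z$ along $\mathcal Z$ with velocity $\dot z$. Differentiating the eikonal equation shows that the variation $\dot\sigma$ is constant on this gradient line. Differentiating the boundary condition shows that $\dot\sigma(y')$ is a nonzero multiple of the $S$-component of $\dot z$ in the direction of $y'$. By maximality $\dot\sigma(q)=0$ for every $\dot z$ tangent to $\mathcal Z$. Hence $y'=y$, that is, $q=\exp_y(tX)$.

We claim that $X$ is the terminal tangent of a ray. By Proposition \ref{p:apriori}(a), $aX=\sum\omega_iX_i$ with $a\geq1$, where the $X_i$ are such tangents, $\omega_i>0$ and $\sum\omega_i=1$. Put $\Xi=\sum\omega_i\omega_j|X_i-X_j|^2$. Since
\[
a^2-1=\tfrac12\sum\omega_i\omega_j\ip{X_i-X_j}{X_i-X_j},
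\]
inequality \eqref{e:meet} gives $c\,\Xi\leq a-1\leq C\,\Xi$. Consequently $\sum\omega_i|X_i-X|^2\leq C\,\Xi$.

Let $\sigma_i$ be the function belonging to $(y,X_i)$, and let $\gamma(t')=\exp_y(t'X)$. The field $D_i=-\on\sigma_i-\dot\gamma$ along $\gamma$ is smooth in $t'$ and $X_i$, and vanishes identically if $X_i=X$. So $D_i=X_i-X+O(t'|X_i-X|)$ in a parallel frame. As $(\sigma_i\circ\gamma)'=1+\frac12\ip{D_i}{D_i}$, integration gives
\[
\sigma_i(q)=-t\ip{X_i}{X}+O\left(t^2|X_i-X|^2\right).
\]
By maximality,
\[
t\geq\sum\omega_i\sigma_i(q)\geq ta-Ct^2\,\Xi\geq t+(c-Ct)\,t\,\Xi .
\]
For small $\delta_1$ this forces $\Xi=0$, which proves the claim.

\smallskip
\emph{Step 5: the new tube.}
By \eqref{e:wd} we can choose $\delta$ so small that the set $\{w\leq\delta\}$, and all geodesics of length $\delta$ starting with an outer normal, lie in $\{d(\cdot,K)\leq\delta_1/2\}$. Let $q$ and $\gamma$ be as in Step 4, with $t<\delta$. For $0<t'\leq t$ the point $\gamma(t')$ lies outside $K$, since $\sigma_z(\gamma(t'))=t'>0$.

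By Step 4, a maximizer at $\gamma(t')$ comes from a prolonged ray $\gamma_*$. Where the Lipschitz function $w\circ\gamma$ is differentiable, its derivative equals that of this lower support. It is therefore $-\ip{\dot\gamma_*}{\dot\gamma}$, which is at least $1$ by \eqref{e:meet}. So $w(\gamma(t'))-t'$ is nondecreasing. It vanishes at both ends of $[0,t]$, and hence identically.

Let $U^+=K\cup\{0<w<\delta\}$, an open subset of $U'$. Extend $\tau|_K$ to $U^+$ as $r+w$. By \eqref{e:wd} the extension is continuous, and proper as a map to $[0,r+\delta)$.

Outside $K$ it has the lower supports $r+\sigma_z$. At $y\in\partial K$, for each terminal tangent $X$ of a ray, it has the lower support $r+\sigma_z-C\,d(y,\cdot)^2$. This holds inside $K$ by semiconvexity, and outside $K$ by the definition of $w$. Thus the extension is locally semiconvex, the old rays in $K$ remain rays, and so are the prolonged rays found above. Hence $U^+$ is a tube of radius $r+\delta$.
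\end{proof}

\section{The initial value problem}\label{s:ivp}

Let $f_s$ be a solution of the flow, with second fundamental form $A_{ij}=(\on_{e_i}e_j)^\perp$, induced gradient $\nabla$ and Laplacian $\triangle$. Let $P$ denote its tangent plane. We measure tilt by $v=\tr_PS$. For a smooth ambient function $\phi$,
\begin{equation}\label{e:heat}
\heat\phi=-\tr_P\on^2\phi .
\end{equation}
In this section the flow lies in a fixed compact set, on which the constants depend.

\begin{Prop}\label{p:logv}
If \eqref{e:null} holds, then for every $\epsilon\in(0,1]$,
\[
\heat\log v\leq\epsilon|\nabla\log v|^2+\frac{C}{\epsilon}\,v .
\]
\end{Prop}
\begin{proof}
We follow the stationary computation in \cite{BLMR}. Use the basis of Lemma \ref{l:frame} at the given point, and sum over repeated indices. Then
\[
\frac{dv}{ds}=2S(\nabla_i^\perp H,e_i)+(\on_HS)(e_i,e_i),\qquad\quad\nabla_jv=B_j+(\on_jS)(e_i,e_i),
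\]
where $B_j=2S(A_{ij},e_i)$. Differentiate once more and use the Codazzi equation $\nabla^\perp_jA_{ij}=\nabla_i^\perp H-(\oR(e_i,e_j)e_j)^\perp$. This gives
\begin{align*}
\heat v={}&-2\mu_i|A_{ij}|_+^2-2|A_{ij}|^2-4(\on_jS)(A_{ij},e_i)-(\on^2_{jj}S)(e_i,e_i)\\
&+2S(\oR(e_i,e_j)e_j,e_i)-2\mu_iQ(e_i,e_j).
\end{align*}
The last three terms are at most $Cv^2$, by $|e_i|^2\leq v$ and Lemma \ref{l:frame}. The third term is at most $\epsilon|A_{ij}|^2+Cv^2/\epsilon$.

By the Cauchy--Schwarz inequality and Lemma \ref{l:frame}, the quantity $|B|^2=\sum B_j^2$ is bounded by each of $4v\sum|A_{ij}|^2$ and $4v\sum\mu_i|A_{ij}|_+^2$. Therefore
\[
\heat v\leq-\left(1-\frac\epsilon4\right)\frac{|B|^2}{v}+\frac C\epsilon v^2 .
\]
Since $|B-\nabla v|\leq Cv^{3/2}$, we have $|B|^2\geq(1-\epsilon/2)|\nabla v|^2-Cv^3/\epsilon$. Divide by $v$ and add $|\nabla\log v|^2$.
\end{proof}

\begin{Prop}\label{p:grad}
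Assume \eqref{e:null}. Suppose that for $0\leq s<s_0<\infty$ the flow lies in a compact set, near which there is a smooth null convex function $\phi$. Then $v$ is bounded, and the flow extends beyond $s_0$.
\end{Prop}
\begin{proof}
We may assume $\phi\geq0$. Null convexity gives $\tr_P\on^2\phi\geq c_1v-C_1$. In the manner of \cite{Bart}, consider the test function $\log v+e^{N\phi}$. Suppose its maximum on $\Sigma\times[0,s']$, where $s'<s_0$, is attained at a positive time. There $\nabla\log v=-Ne^{N\phi}\nabla\phi$. Apply \eqref{e:heat} and Proposition \ref{p:logv}, with $\epsilon$ equal to the value of $e^{-N\phi}$ at this point:
\[
0\leq e^{N\phi}\left(N^2|\nabla\phi|^2+Cv-N(c_1v-C_1)-N^2|\nabla\phi|^2\right).
\]
For $N=(C+1)/c_1$ this gives $v\leq NC_1$ at the maximum. So $v$ is bounded independently of $s'$.

By Lemma \ref{l:frame}, the components of $\oR$ and all its covariant derivatives are now bounded in orthonormal frames adapted to the flow. The evolution equation of the second fundamental form \cite[Proposition 4.1]{LS} then yields
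\[
\heat|A|_+^2\leq-\frac2m|A|_+^4+C\left(1+|A|_+^2\right),
\]
so $|A|_+$ is bounded. The standard induction, as in \cite{EH}, bounds all covariant derivatives of $A$, and the induced metrics remain uniformly equivalent. Thus $f_s$ converges smoothly to a spacelike immersion as $s\to s_0$, and short-time existence continues the flow.
\end{proof}

\section{Proof of Theorems \ref{t:1} and \ref{t:2}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Suppose that $s_*<\int_0^Ldr/h$. Choose $r_1<L'<L$ with $s_*<\int_0^{r_1}dr/h$, and let $U$ be a tube of radius $L'$, given by Proposition \ref{p:tube}. Starting from the zero section, lift the flow to $U$ on a maximal interval $[0,s_1)\subset[0,s_*)$. The function $\varrho(s)=\max_\Sigma\tau\circ f_s$ is locally Lipschitz, and $\varrho(0)=0$.

On a compact interval $[s',s'']\subset[0,s_1)$, the tangent planes of the flow form a compact set. Let $u_\epsilon$ be the smoothings of $u=\chi(\tau)$. At a spatial maximum of $u_\epsilon\circ f_s$ we have $\tau=\varrho+o(1)$. So \eqref{e:heat}, Proposition \ref{p:apriori}(b) and Lemma \ref{l:smooth}(c) give, for almost every $s$,
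\[
\frac{d}{ds}\max_\Sigma u_\epsilon\circ f_s\leq\chi'(\varrho)h(\varrho)+o(1).
\]
Integrating and letting $\epsilon\to0$, we obtain
\[
\chi(\varrho(s''))-\chi(\varrho(s'))\leq\int_{s'}^{s''}\chi'(\varrho)h(\varrho)\,ds .
\]
Hence $\varrho'\leq h(\varrho)$ almost everywhere, and so $\int_0^{\varrho(s)}dr/h\leq s$.

The lifted flow therefore stays in the compact set $\{\tau\leq r_1\}$. In particular the lift exists on all of $[0,s_*)$. Near this compact set, $u_\epsilon$ is smooth and null convex for small $\epsilon$, by Lemma \ref{l:smooth}(a). Proposition \ref{p:grad}, applied in $U$, extends the flow beyond $s_*$. This is a contradiction.

For the last assertion take $h=C'(1+r)$ with $C'$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
By Lemma \ref{l:alg}, condition \eqref{e:null} holds. For $\epsilon>0$ the function
\[
h(r)=\sqrt{nk}\,\coth\left((r+\epsilon)\sqrt{k/n}\right)
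\]
satisfies $h'+h^2/n=k$, so \eqref{e:h} follows from \eqref{e:tcc}. For small $\epsilon$ we also have $h(0)\geq\max_{\Sigma_0}|H|_+$. Theorem \ref{t:2} now gives
\[
s_*\geq\int_0^L\frac{\tanh\left(r\sqrt{k/n}\right)}{\sqrt{nk}}\,dr=\frac1k\log\cosh\left(L\sqrt{k/n}\right).\qedhere
\]
\end{proof}

\end{document}
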